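\documentclass[aps,12pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Gravitational particle production in arbitrary states\\ and a bound on the Hubble constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The effect of gravitational particle production and vacuum polarization on the cosmic expansion is bounded for minimally or conformally coupled scalars, Dirac fields and Proca fields. The fields may have any nonzero mass $m$ and be in any homogeneous and isotropic state, and backreaction is included. Suppose that the Hubble parameter and its first three derivatives are bounded on a time scale $\tau$. It is proved that the renormalized $\rho+p$ per degree of freedom, averaged over that time, is at least $-[110+0.15\ln(10/m\tau)]\,\tau^{-4}$ if $m\tau<10$, and at least $-140\,m^{-2}\tau^{-6}$ otherwise. Consequently, at fixed acoustic scale, $H_0^2$ can exceed its $\Lambda$CDM value by a fraction of at most about $10^{-47}(1\,{\rm s}/\tau)^4$ per degree of freedom, whereas the Hubble tension requires $0.17$. For heavy fields that start in the vacuum a two-sided bound is obtained, which also covers the epoch before recombination. It excludes the effect of order $m^2H^2$ that has been proposed as an explanation of the tension.
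\end{abstract}

\maketitle

\section{Introduction}

An expanding universe creates quanta of the fields that live in it, and it also polarizes their vacuum \cite{Parker,BD}. Both effects feed back on the expansion. They are usually computed for one field in one chosen state, on a prescribed background, and to a fixed order in the adiabatic approximation. Such a calculation leaves open whether a different mass or state, or the self-consistent geometry, could give a much larger effect. The purpose of this paper is to obtain a bound that holds for all of these choices at once.

The question is relevant to the Hubble tension. The distance ladder gives $H_0=(73.04\pm1.04)$ km\,s$^{-1}$Mpc$^{-1}$ \cite{Riess}, while the cosmic microwave background (CMB) gives $(67.4\pm0.5)$ km\,s$^{-1}$Mpc$^{-1}$ in $\Lambda$CDM \cite{Planck}. Erdem \cite{Erdem} assigned an energy density proportional to $m^2H^2$ to gravitationally produced scalars, and argued that scalars of Planck mass may explain the difference. Other proposals use the vacuum of an ultralight field \cite{PR,DLM}, amplified inflationary fluctuations \cite{BP}, or phenomenological creation rates \cite{Schiavone}.

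On the other side, Lewis and Chamberlain \cite{LC} showed that dark energy obeying the null energy condition $\rho+p\geq0$ cannot raise $H_0$, or shorten any distance, at fixed acoustic scale. Quantum fields violate this condition, so their argument does not apply to particle production. Without an energy condition, a recent analysis of distance data limits the late-time increase of $H_0$ to about two percent \cite{Sabogal}. The smeared null energy condition has also been applied to dark energy \cite{SNEC}, but it is a conjecture, and its bound is proportional to $1/G$. Proved substitutes for the energy conditions are known as quantum energy inequalities \cite{Ford}. The closest ones bound the averaged null energy relative to a reference state \cite{FR}, express the bound through the Hadamard series \cite{FS}, or treat a massless scalar to first order in the curvature \cite{KO}. For the present problem one needs a bound on the renormalized $\rho+p$ itself, with known constants, for every mass, and on a geometry that is not known in advance.

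Such a bound is derived here, Eq.~(\ref{QEI}). It leads to a quantum version of the inequalities of \cite{LC}, Eq.~(\ref{main}), in which no energy condition is assumed. In the setting of \cite{Erdem} it is complemented by a two-sided bound, Eq.~(\ref{vac}). The conclusion is opposite to that of \cite{Erdem}: these fields cannot relieve the tension by gravitational particle production.

Section II sets up the mode equations and the renormalization. Section III states the adiabatic condition that is used and derives its consequences. The bounds on the stress tensor are proved in Section IV and applied to the Hubble tension in Section V. Section VI contains the conclusions. Units with $\hbar=c=1$ are used.

\section{Preliminaries}

The metric is $ds^2=-dt^2+a^2(t)\,d\vec x^{\,2}$, with $a$ smooth and $H=\dot a/a>0$. For a free field of mass $m>0$ and a comoving momentum $\vec k$, let
\begin{equation}
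\omega=\sqrt{k^2/a^2+m^2}\,,\qquad s=\frac{m^2}{\omega^2}\,,\qquad \frac{\dot\omega}{\omega}=-(1-s)H .
\end{equation}

Each bosonic mode is an oscillator with Hamiltonian $\frac{\omega}{2}(\zeta|\phi|^2+|\pi|^2/\zeta)$. For a minimally coupled scalar $\zeta=a^3\omega$. For a conformally coupled scalar (rescaled by $a$) and for the transverse Proca modes $\zeta=a\omega$. For the longitudinal Proca mode $\zeta=am^2/\omega$. We write $\dot\zeta/\zeta=\gamma H$. In a homogeneous and isotropic state, the stress tensor depends only on
\begin{equation}
E=\zeta\langle|\phi|^2\rangle+\frac{\langle|\pi|^2\rangle}{\zeta},\qquad
X=\zeta\langle|\phi|^2\rangle-\frac{\langle|\pi|^2\rangle}{\zeta},\qquad
Y={\rm Re}\,\langle\phi\pi^\dagger+\pi^\dagger\phi\rangle ,
\end{equation}
where the momentum delta function has been removed. Variables of this kind go back to \cite{ZS}. The uncertainty relation reads $E\geq\sqrt{1+X^2+Y^2}$.

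For each helicity of a Dirac field, $a^{3/2}\psi$ evolves with a $2\times2$ Hamiltonian with eigenvalues $\pm\omega$. The axis of this Hamiltonian turns at the rate $\gamma H$, where $\gamma=mk/(a\omega^2)$. Let $(E,X,Y)$ be the Bloch vector of the one-particle density matrix in the frame that turns with the axis, oriented so that the instantaneous ground state is $(1,0,0)$. The exclusion principle gives $E^2+X^2+Y^2\leq1$.

We set $\sigma=1$ for bosons and $\sigma=-1$ for fermions. The four kinds of mode are
\begin{center}
\begin{tabular}{l|c|c}
mode & $\sigma$ & $\gamma$\\ \hline
minimally coupled scalar & $1$ & $2+s$\\
conformally coupled scalar, transverse Proca & $1$ & $s$\\
longitudinal Proca & $1$ & $2-s$\\
Dirac & $-1$ & $\sqrt{s(1-s)}$
\end{tabular}
\end{center}
In every case $0\leq\gamma\leq4-s$. The number of degrees of freedom is $g=1$, $3$ and $4$ for a real scalar, a Proca field and a Dirac field, respectively.

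Let a prime denote the derivative with respect to the phase $\Theta$, where $d\Theta=2\omega\,dt$. The equations of motion of $V=(E,X,Y)$ are, exactly,
\begin{equation}
E'=\sigma\kappa X,\qquad X'=Y+\kappa E,\qquad Y'=-X,\qquad \kappa=\frac{\gamma H}{2\omega}. \label{eom}
\end{equation}
They preserve the product $V\cdot\tilde V=E\tilde E-\sigma(X\tilde X+Y\tilde Y)$, and every state satisfies
\begin{equation}
\sigma\,(V\cdot V-1)\geq0 . \label{state}
\end{equation}
The energy density of one degree of freedom is $\rho_k=\sigma\omega E/2a^3$. The conservation law $\dot\rho_k=-3H(\rho_k+p_k)$ then gives
\begin{equation}
\rho_k+p_k=\frac{\omega}{6a^3}\left[\sigma(4-s)E-\gamma X\right]. \label{null}
\end{equation}

The adiabatic expansion is the formal solution of (\ref{eom}) that starts from $(1,0,0)$, has $V\cdot V=1$, and is ordered by the number of time derivatives. It is fixed by $Y_{j+1}=X_j'-\kappa E_j$, $X_{j+1}=-Y_j'$ and the normalization. Its nonzero terms of orders one to four are
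\begin{gather}
Y_1=-\kappa,\qquad X_2=\kappa',\qquad E_2=\tfrac12\sigma\kappa^2,\qquad Y_3=\kappa''-\tfrac12\sigma\kappa^3,\nonumber\\
X_4=-Y_3',\qquad E_4=\sigma\left(\tfrac12\kappa'^2-\kappa\kappa''\right)+\tfrac38\kappa^4 . \label{series}
\end{gather}
Note that $E_4'=\sigma\kappa X_4$. The renormalized stress tensor is obtained by subtracting these terms \cite{PF}:
\begin{equation}
\rho+p=\sum\int\frac{d^3k}{(2\pi)^3}\,\frac{\omega}{6a^3}\left[\sigma(4-s)(E-1-E_2-E_4)-\gamma(X-X_2-X_4)\right], \label{ren}
\end{equation}
where the sum runs over the $g$ degrees of freedom. For scalar and Dirac fields this prescription coincides with covariant DeWitt--Schwinger renormalization \cite{dRNS}. The Proca case is treated in \cite{MNS}. On the present spacetime, another covariant prescription only redefines the cosmological constant $\Lambda$, Newton's constant $G$, and the coefficient $\alpha$ of a term $R^2$ in the Lagrangian \cite{BD,dRNS}. All three constants are left arbitrary below.

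By a state we mean a homogeneous and isotropic state for which (\ref{ren}) converges absolutely, uniformly on bounded time intervals. It need not be pure or Gaussian. Bosonic correlators may also contain a part supported on a set of momenta of zero volume, such as a condensate. This part needs no subtraction and has $E\geq|X|$. By (\ref{null}) it adds a nonnegative amount to $\rho+p$, so it can be dropped in lower bounds.

\section{Adiabatic condition and its applicability}

The only assumption on the expansion is that, for some time $\tau$,
\begin{equation}
\left|\frac{d^jH}{dt^j}\right|\leq(20\tau)^{-j-1},\qquad j=0,1,2,3, \label{cond}
\end{equation}
throughout the interval considered, extended by $\tau$ at both ends. These are the derivatives that already occur in (\ref{ren}). The condition involves neither $m$ nor $k$, and it remains true if $\tau$ is decreased.

This is a weak requirement. In $\Lambda$CDM the $j$th derivative of $H^2$ with respect to $\ln a$ is at most $4^jH^2$ in modulus. Hence $|\dot H|\leq2H^2$, $|\ddot H|\leq8H^3$ and $|\dddot H|\leq48H^4$, and (\ref{cond}) holds for $\tau\leq1/(60H_{\max})$. At decoupling $H_*\simeq5\times10^{-14}\,$s$^{-1}$, so any $\tau$ up to about $3\times10^{11}\,$s is allowed afterwards. With $\tau=1\,$s, the condition admits histories that differ from $\Lambda$CDM arbitrarily on cosmological time scales. Fast oscillations of small amplitude are admitted as well. For example, with $\tau=10^{-9}\,$s, $\dot H$ may contain a term $H_*^2\cos\Omega t$ with $\Omega$ up to $10\,$TeV.

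We now derive the estimates that follow from (\ref{cond}). Time averages are defined by
\begin{equation}
[F]_\tau(t_c)=\int_{-1}^1f(v)\,F(t_c+\tau v)\,dv,\qquad f(v)=\tfrac{35}{32}(1-v^2)^3 .
\end{equation}
The weight $f$ has unit integral, and $f$ and its first two derivatives vanish at $v=\pm1$. In the derivations of this section and the next we set $\tau=1$ and $a(t_c)=1$. Then (\ref{ren}) gives
\begin{gather}
[\rho+p]_\tau=\sum\int\frac{d^3k}{(2\pi)^3}\,L_k,\nonumber\\
L_k=\int d\Theta\left[\sigma A\,(E-1-E_2-E_4)-B\,(X-X_2-X_4)\right], \label{L}
\end{gather}
where the $\Theta$ integral covers the window $|t-t_c|\leq1$, and
\begin{equation}
A=\frac{f\,(4-s)}{12a^3},\qquad B=\frac{f\,\gamma}{12a^3},\qquad 0\leq B\leq A .
\end{equation}

Write $F\prec(C,\mu)$ if $|d^jF/dt^j|\leq C\mu^j$ on the window for $j\leq3$. By the Leibniz rule, the constants $C$ multiply and the rates $\mu$ add in a product. Direct differentiation gives $f\prec(1.1,4)$, and (\ref{cond}) says that $H\prec(0.05,0.05)$. If $F$ is a function of $u=\ln a$ with $|d^jF/du^j|\leq C\beta^j$ for $j\leq 3$, the chain rule gives $F\prec(C,0.05(\beta+1))$.

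Since $ds/du=2s(1-s)$, the first three $u$ derivatives of $s$ are bounded by $1$, and those of each $\gamma$ are bounded by $3$. The first three $u$ derivatives of $1/\omega$ equal $1/\omega$ times $\bar s$, $3\bar s^2-2\bar s$ and $15\bar s^3-18\bar s^2+4\bar s$, where $\bar s=1-s$. These polynomials are bounded by $1$ on $[0,1]$. With $\omega_c=\omega(t_c)$ and $\ell=e^{0.05}/2\omega_c$, we therefore have
\begin{equation}
4-s\prec(4,0.1),\quad\gamma\prec(3,0.1),\quad a^{-3}\prec(e^{0.15},0.2),\quad\frac1{2\omega}\prec(\ell,0.1).
\end{equation}
It follows that $A,B\prec(\frac12,4.3)$ and $\kappa\prec(0.15\ell,0.25)$. A prime turns $(C,\mu)$ into $(C\mu\ell,\mu+0.1)$, with one derivative fewer under control. Define
\begin{equation}
\lambda=\frac{2.4}{\omega_c}\geq4.5\,\ell .
\end{equation}
Then the $\Theta$ derivatives of order $j\leq3$ obey
\begin{equation}
|A^{(j)}|\leq\frac{\lambda^j}{2},\qquad |B^{(j)}|\leq\frac{\lambda^j}{2},\qquad|\kappa^{(j)}|\leq\frac{\lambda^{j+1}}{30}. \label{b1}
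\end{equation}
Substitution in (\ref{series}) gives
\begin{equation}
|E_2|\leq\frac{\lambda^2}{1800},\quad|X_2|\leq\frac{\lambda^2}{30},\quad|Y_3|\leq\frac{\lambda^3}{29},\quad|X_4|\leq\frac{\lambda^4}{29},\quad|E_4|\leq\frac{\lambda^4}{500}. \label{b2}
\end{equation}
Finally, $a$ and $\omega$ differ from their central values by factors between $e^{-0.05}$ and $e^{0.05}$, and $3\leq4-s\leq4$. Thus
\begin{equation}
\int d\Theta\leq\frac{11}{\lambda},\qquad\frac{0.98}{\lambda}\leq\int A\,d\Theta\leq\frac{1.96}{\lambda}. \label{b3}
\end{equation}
Equations (\ref{b1})--(\ref{b3}) hold for every mode, whether or not $\lambda$ is small.

\section{Gravitational particle production}

In this section we show that, for a mode of high frequency, $L_k$ is a positive multiple of a particle number up to a controlled error. Integration over the modes then gives the bounds on the stress tensor. Adiabatic particle numbers of higher order are familiar \cite{HMM,Berry}, and the minimization of a time-averaged energy mode by mode was used in \cite{Olbermann}. The additional ingredient is an error estimate that holds for all states. In subsections A and B we assume $\omega_c\geq10$, so that $\lambda\leq1/4$.

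\subsection{Particle number}

Let $U=(1+E_2,\,X_2,\,Y_1+Y_3)$, and write the exact solution as $V=U+\delta$ with $\delta=(e,x,y)$. The Euclidean length $|\delta|$ is not assumed to be small. From (\ref{eom}) and (\ref{series}),
\begin{equation}
e'=\sigma\kappa x,\qquad x'=y+\kappa e,\qquad y'=X_4-x . \label{delta}
\end{equation}
Define
\begin{equation}
n=\sigma(U\cdot\delta-E_4)=\sigma\left[(1+E_2)e-E_4\right]-X_2x-(Y_1+Y_3)y . \label{n}
\end{equation}
In flat spacetime $n$ is twice the occupation number. When (\ref{n}) is differentiated, the terms in $e$ and $x$ cancel, and we are left with
\begin{equation}
n'=X_4\,(y-Y_3). \label{ndot}
\end{equation}
Also, by (\ref{b2}) and the Cauchy--Schwarz inequality,
\begin{equation}
|e-\sigma n|\leq\frac{\lambda^4}{500}+\frac{\lambda}{25}\,|\delta| . \label{en}
\end{equation}

Next we show that $n$ is almost nonnegative and that it controls $\delta$. Equation (\ref{series}) gives $U\cdot U=1-\chi$, where $\chi=2E_4+\sigma Y_3^2$ and $|\chi|\leq\lambda^4/200$. The constraint (\ref{state}) therefore becomes
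\begin{equation}
2n\geq x^2+y^2-\sigma e^2+Y_3^2 . \label{coer}
\end{equation}
For fermions this implies $n\geq0$. For bosons $U$ and $V$ are future timelike vectors and $V\cdot V\geq1$, so $U\cdot V\geq\sqrt{1-\chi}\geq1-\chi/2-\chi^2$. Hence $n\geq Y_3^2/2-\chi^2$. In both cases
\begin{equation}
\nu\equiv n+10^{-4}\lambda^8\geq0 .
\end{equation}
Equation (\ref{coer}) also gives $|\delta|^2\leq2|n|+2e^2$. Together with (\ref{en}) this yields $|\delta|\leq1.44\,(\sqrt{|n|}+|n|+\lambda^4/500)$, and so
\begin{equation}
|\delta|\leq1.44\,(\nu+\sqrt\nu)+0.005\,\lambda^3 . \label{dnu}
\end{equation}

Let $\nu_c$ and $n_c$ be the values at $t_c$, and let $\delta_{\max}$ be the maximum of $|\delta|$ on the window. By (\ref{delta}), the rate of change of $|\delta|$ with $\Theta$ is at most $|\kappa||\delta|+|X_4|$ in modulus. Gronwall's inequality and (\ref{b1})--(\ref{b3}) give
\begin{equation}
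\delta_{\max}\leq e^{11/30}\left(|\delta(t_c)|+\tfrac{11}{29}\lambda^3\right)\leq2.1\,(\nu_c+\sqrt{\nu_c})+0.6\,\lambda^3 . \label{dmax}
\end{equation}
Integration of (\ref{ndot}) then gives, on the whole window,
\begin{equation}
|n-n_c|\leq0.38\,\lambda^3\delta_{\max}+0.014\,\lambda^6 . \label{nvar}
\end{equation}

\subsection{Contribution of one mode}

By (\ref{delta}), the integrand of (\ref{L}) is $\sigma A(e-E_4)+By'$. We eliminate $\sigma(e-E_4)$ with (\ref{n}) and integrate the second term by parts:
\begin{equation}
L_k=\int d\Theta\left[An-\tfrac12A\kappa^2e+A\kappa'x-(A\kappa+B')\,y+AY_3\,y\right].
\end{equation}
In the fourth term we substitute $y=x'-\kappa e$ and integrate by parts again. The result is
\begin{gather}
L_k=\int d\Theta\left[An+Qx+Se+AY_3\,y\right],\nonumber\\
Q=2A\kappa'+A'\kappa+B'',\qquad S=\tfrac12A\kappa^2+B'\kappa .
\end{gather}
A third integration by parts, with $x=X_4-y'$, gives the exact identity
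\begin{gather}
L_k=\int d\Theta\left[(A+\sigma S)\,n+\mathcal R\right],\nonumber\\
\mathcal R=(Q'+AY_3)\,y+QX_4+S\,(e-\sigma n). \label{identity}
\end{gather}
All boundary terms vanish, because they contain at most two derivatives of $f$.

Equation (\ref{b1}) gives $|Q|\leq0.55\lambda^2$, $|Q'|\leq0.6\lambda^3$ and $|S|\leq\lambda^2/50$. With (\ref{b2}) and (\ref{en}) we obtain
\begin{equation}
|\mathcal R|\leq0.62\,\lambda^3|\delta|+0.02\,\lambda^6 .
\end{equation}
Let $\mathcal A=\lambda\int(A+\sigma S)\,d\Theta$. By (\ref{b3}), $\mathcal A\geq0.96$ and $\lambda\int|A+\sigma S|\,d\Theta\leq2$. We now replace $n$ by $\nu_c$ in (\ref{identity}), using (\ref{nvar}), and then apply (\ref{dmax}):
\begin{equation}
|\lambda L_k-\mathcal A\,\nu_c|\leq7.6\,\lambda^3\delta_{\max}+0.25\,\lambda^6\leq16\,\lambda^3(\nu_c+\sqrt{\nu_c})+5\,\lambda^6 . \label{key}
\end{equation}
Since $16\lambda^3\leq1/4$, it follows that
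\begin{equation}
\lambda L_k\geq0.71\,\nu_c-16\,\lambda^3\sqrt{\nu_c}-5\,\lambda^6\geq-100\,\lambda^6 . \label{UV}
\end{equation}
The last step is a minimization over $\sqrt{\nu_c}\geq0$. It removes all dependence on the state.

\subsection{Arbitrary in states}

If $m\geq10$, (\ref{UV}) applies to all modes. Using $\int_0^\infty k^2\omega_c^{-5}\,dk=1/3m^2$, we find
\begin{equation}
\int\frac{d^3k}{(2\pi)^3}\,\lambda^5=\frac{2.4^5}{6\pi^2m^2}\leq\frac{1.4}{m^2}. \label{int}
\end{equation}

If $m<10$, the modes with $\omega_c<10$ need a separate estimate. For bosons $AE-BX\geq0$. For fermions $A(1-E)-BX\geq-A$. In both cases $\sigma A(E-1)-BX\geq-A$. The remaining subtraction terms in (\ref{L}) are bounded by (\ref{b1})--(\ref{b3}), and we obtain
\begin{equation}
L_k\geq-0.82\,\omega_c-\frac{0.45}{\omega_c}-\frac{2.8}{\omega_c^3}.
\end{equation}
Because $k^2dk\leq\omega_c^2\,d\omega_c$, these modes contribute at least
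\begin{equation}
-\frac1{2\pi^2}\left[0.82\times2500+0.45\times50+2.8\ln\frac{10}m\right]\geq-106-0.15\ln\frac{10}m .
\end{equation}
By (\ref{UV}), the modes with $\omega_c\geq10$ contribute at least $-100\times2.4^5/(400\pi^2)>-2.1$.

We restore $\tau$ and collect the two cases. \emph{For each field of Section II, in every state and on every spacetime that satisfies (\ref{cond}),}
\begin{equation}
[\rho+p]_\tau\geq-\frac{g\,b(m\tau)}{\tau^4},\qquad
b(m\tau)=\begin{cases}110+0.15\ln(10/m\tau), & m\tau<10,\\ 140/(m\tau)^2, & m\tau\geq10 .\end{cases} \label{QEI}
\end{equation}
No attempt has been made to optimize the constants.

The restriction to the curvature couplings $\xi=0$ and $\xi=1/6$ cannot be removed. For general $\xi$, a homogeneous classical solution has
\begin{equation}
\rho+p=(1-2\xi)\dot\phi^2+8\xi H\phi\dot\phi+2\xi\left[m^2+12\xi H^2+(6\xi-1)\dot H\right]\phi^2 .
\end{equation}
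Take $H=2|c|+c\,(t-t_c)$ and $m=|c|$ with a small constant $c$, and let $\phi(t_c)=\phi_0$, $\dot\phi(t_c)=0$. On the window, $\rho+p=[2\xi(6\xi-1)c+O(c^2)]\phi_0^2$. For any other $\xi$ this is negative for one sign of $c$. Displacing a state of zero mean by this solution then makes $[\rho+p]_\tau$ arbitrarily negative as $\phi_0$ grows. Thus $\xi=0$ and $\xi=1/6$ are exactly the couplings for which a state-independent bound holds for all masses. For $\xi=1/6$ the homogeneity of the state matters, since localized states of nonminimally coupled fields can have arbitrarily negative averaged energy density \cite{FO}.

\subsection{Vacuum in state}

We now bound $\rho+p$ from both sides for a heavy field that starts in the vacuum at a time $t_i$. By this we mean that there is no condensate, and that $n(t_i)\leq(2.4/\omega(t_i))^6$ for every mode. This includes any state with $V\cdot V=1$ that agrees with the adiabatic solution $U$ to within $(2.4/\omega(t_i))^3$ at $t_i$, because (\ref{coer}) is then an equality. For $t_c\geq t_i$, let $T=12+(t_c-t_i)/\tau$, and assume
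\begin{equation}
m\tau\geq10,\qquad(m\tau)^3\geq14\,T . \label{heavy}
\end{equation}
Then $\lambda\leq1/4$ and $\lambda^3T\leq1$ for all modes.

Since $\omega$ decreases with time, the pointwise estimates of subsection A hold on all of $[t_i,t_c]$ with the final value $\lambda=2.4/\omega_c$. Applying (\ref{b2}) at each intermediate time gives $2\omega|X_4|\leq(4.8/29)(2.4/\omega)^3\leq\lambda^3/6$. Put $r=\sqrt{\nu+\lambda^6}$. By (\ref{dnu}), $|y-Y_3|\leq1.5\,r(1+r)$, so (\ref{ndot}) gives
\begin{equation}
\dot r\leq\frac{\lambda^3}{8}(1+r),\qquad r(t_i)\leq1.5\,\lambda^3 .
\end{equation}
Hence $\ln(1+r)\leq\lambda^3T/8$ at $t_c$, and therefore $\sqrt{\nu_c}\leq\lambda^3T/7$. Inserting this in (\ref{key}) and using $T\geq12$, we get $L_k\leq\lambda^5T^2$. By (\ref{UV}), $L_k\geq-\lambda^5T^2$ as well. Equation (\ref{int}) now shows that, \emph{under the conditions (\ref{cond}) and (\ref{heavy}), a field that starts in the vacuum obeys}
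\begin{equation}
\big|[\rho+p]_\tau\big|\leq\frac{1.4\,g\,T^2}{m^2\tau^6}. \label{vac}
\end{equation}
The factor $m^{-2}$ is the one expected from the large-mass expansion \cite{FZ}. Here it comes with an explicit constant, and it includes the particles accumulated since $t_i$.

\subsection{The energy density proportional to $m^2H^2$}

The bound (\ref{vac}) decreases with the mass, while the energy density of \cite{Erdem} grows as $m^2$. The reason is as follows. The occupation number used there is $|\beta_k|^2=m^4H^2/16\omega^6$. This equals $E_2/2$ for $\gamma=s$, the conformal value, which arises because the curvature term in the effective mass is dropped. Its energy density is
\begin{equation}
\int\frac{d^3k}{(2\pi)^3a^3}\,\omega\,|\beta_k|^2=\frac{m^2H^2}{96\pi^2}. \label{erdem}
\end{equation}
(The denominator appears as $96\pi$ in \cite{Erdem}.) The conserved tensor with this energy density is $m^2/288\pi^2$ times the Einstein tensor, and it is one of the terms subtracted in (\ref{ren}).

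It is a standard result that this term renormalizes Newton's constant, and that it does so equally in every spacetime \cite{BD,dRNS}. The effective constant of \cite{Erdem} is therefore also the one measured in the laboratory. It is the constant that converts $\Omega_bH_0^2$ into a baryon number density, so recombination involves the same $H_0$ as the distance ladder. Equation (\ref{vac}) bounds everything that remains after this term has been absorbed in $G$.

\section{Impact on the Hubble tension}

Consider any finite set of the fields of Section II, in arbitrary states, together with dust and radiation. Let $a(t)$ be any solution of the semiclassical Einstein equations that satisfies (\ref{cond}) from decoupling to the present. Since (\ref{QEI}) holds on every such spacetime, it holds on this one, and no approximation is made for the backreaction. The equation for $\dot H$ is
\begin{equation}
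-\frac{\dot H}{4\pi G}=\frac{\rho_{m0}}{a^3}+\frac{4\rho_{r0}}{3a^4}+\sum_i(\rho+p)_i+24\alpha\left(\dddot H+3H\ddot H+6\dot H^2\right), \label{ray}
\end{equation}
where $i$ labels the fields. The cosmological constant drops out of it. By (\ref{cond}) and (\ref{QEI}), the average of the last two terms is at least $-q$, where
\begin{equation}
q=\frac1{\tau^4}\Big[\sum_ig_i\,b(m_i\tau)+0.0015\,|\alpha|\Big].
\end{equation}

Define the averaged scale factor $a_\tau=\exp[\ln a]_\tau$, normalized to one today. Its expansion rate is $H_\tau=[H]_\tau>0$. Redshifts $1+z=1/a_\tau$ and comoving distances $D(z)=\int_0^zdz'/H_\tau$ refer to this scale factor, and $H_0=H_\tau(z=0)$. The averaging has no observable effect. Indeed, Taylor's theorem gives $|\ln(a/a_\tau)|\leq\tau^2\max|\dot H|/18$, which is below $10^{-27}$ for $\tau=1\,$s and $|\dot H|\leq2H_*^2$.

Jensen's inequality gives $[a^{-3}]_\tau\geq a_\tau^{-3}$ and $[a^{-4}]_\tau\geq a_\tau^{-4}$. We average (\ref{ray}) and express the result through the effective dark energy density:
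\begin{equation}
\rho_{\rm de}\equiv\frac{3H_\tau^2}{8\pi G}-\frac{\rho_{m0}}{a_\tau^3}-\frac{\rho_{r0}}{a_\tau^4},\qquad\frac{d\rho_{\rm de}}{d\ln a_\tau}\leq3q . \label{growth}
\end{equation}
Thus particle production can add at most $3q$ to $\rho_{\rm de}$ per $e$-fold. In particular, if $z_*$ is the redshift of decoupling,
\begin{equation}
\rho_{\rm de}(z_2)\geq\rho_{\rm de}(z_1)-\Delta\quad\mbox{for }0\leq z_1\leq z_2\leq z_*,\qquad\Delta=3q\ln(1+z_*). \label{mono}
\end{equation}

An effect that acts only after decoupling leaves $\rho_{m0}$, $\rho_{r0}$, $z_*$ and the sound horizon $r_s$ unchanged. The observed angle $r_s/D(z_*)$ then fixes $D(z_*)$. Let $H_\Lambda(z)$, $D_\Lambda(z)$ and $\rho_\Lambda$ belong to the $\Lambda$CDM model with the same $\rho_{m0}$, $\rho_{r0}$ and $D(z_*)$. Its Hubble constant $H_{\Lambda0}$ is the value inferred from the CMB. Put
\begin{equation}
\varepsilon=\frac{8\pi G\Delta}{3H_{\Lambda0}^2}=\frac{8\pi G\,q\ln(1+z_*)}{H_{\Lambda0}^2}.
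\end{equation}

We adapt the comparison argument of \cite{LC}. Fix $z\leq z_*$. There are two cases.

Suppose first that $\rho_{\rm de}\leq\rho_\Lambda+\Delta$ on $[0,z]$. On this interval $H_\tau^2\leq H_\Lambda^2+\varepsilon H_{\Lambda0}^2\leq(1+\varepsilon)H_\Lambda^2$, so $D(z)\geq D_\Lambda(z)/\sqrt{1+\varepsilon}$.

Suppose instead that $\rho_{\rm de}(z_1)>\rho_\Lambda+\Delta$ for some $z_1\leq z$. By (\ref{mono}), $H_\tau>H_\Lambda$ on $[z,z_*]$. Hence $D(z_*)-D(z)\leq D_\Lambda(z_*)-D_\Lambda(z)$, that is, $D(z)\geq D_\Lambda(z)$.

The limit $z\to0$ gives the corresponding statement for $H_0$. We conclude that, \emph{for all masses and states, every solution that satisfies (\ref{cond}) obeys}
\begin{equation}
H_0\leq\sqrt{1+\varepsilon}\;H_{\Lambda0},\qquad D(z)\geq\frac{D_\Lambda(z)}{\sqrt{1+\varepsilon}}\quad(0\leq z\leq z_*). \label{main}
\end{equation}
The second inequality applies directly to the supernova distances from which the local value of $H_0$ is obtained.

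To evaluate $\varepsilon$, we use $G=2.91\times10^{-87}\,$s$^2$, $H_{\Lambda0}=2.184\times10^{-18}\,$s$^{-1}$ and $z_*=1090$. For masses above $10^{-50}\,$eV and $\tau\geq10^{-12}\,$s we have $b\leq130$. Therefore
\begin{equation}
\varepsilon\leq1.4\times10^{-47}\,N\left(\frac{1\,{\rm s}}{\tau}\right)^4,\qquad N=\sum_ig_i+\frac{|\alpha|}{80000}. \label{number}
\end{equation}
Removing the tension requires $\varepsilon\geq(73.04/67.4)^2-1\simeq0.17$. This is impossible if (\ref{cond}) holds for any $\tau$ larger than about $3N^{1/4}$ picoseconds. The left-hand side of (\ref{growth}) also defines an effective equation of state $w$, and $w\geq-1-q/\rho_{\rm de}$ whenever $\rho_{\rm de}>0$. For $\tau=1\,$s and the observed dark energy density, this gives $w\geq-1-10^{-48}N$. These fields therefore cannot supply observable phantom dark energy either.

Equation (\ref{main}) keeps the sound horizon fixed, whereas the mechanism of \cite{Erdem} would rescale $H$ at all times. That possibility is covered by (\ref{vac}). Let the fields be in the vacuum at $t_i\simeq1\,$s, before nucleosynthesis, and take $\tau=10^{-2}\,$s, for which the standard history satisfies (\ref{cond}). Up to the present $T\leq4.35\times10^{19}$, and (\ref{heavy}) holds for $m\geq10^{-6}\,$eV. At all these times
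\begin{equation}
\big|[\rho+p]_\tau\big|\leq6\times10^{-30}\,g\left(\frac{1\,{\rm eV}}{m}\right)^2\frac{3H_{\Lambda0}^2}{8\pi G}.
\end{equation}
For the ten scalars of Planck mass considered in \cite{Erdem}, the total is at most about $4\times10^{-85}$ of the present critical density. Their share of the source in (\ref{ray}) is thus of order $10^{-84}$ or less, both before and after recombination. The share attributed to them in \cite{Erdem} is $0.27$.

The assumptions also show where a quantum effect on $H_0$ remains possible. Light scalars with $\xi\neq0,1/6$, such as those of \cite{BP}, are not covered, and the example of Section IV C shows that no bound of the form (\ref{QEI}) exists for them. Self-interacting fields \cite{OW} and inhomogeneous states have not been considered. Finally, real particles or condensates that carry appreciable energy before recombination can change $r_s$ and the inferred matter density. They are an additional component of the early universe, and their effect on these two inputs is not limited by (\ref{main}).

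\section{Conclusion}

A lower bound on the time-averaged renormalized $\rho+p$ has been proved for free massive fields of spin $0$, $1/2$ and $1$ in a spatially flat expanding universe. It has explicit constants, holds in all homogeneous and isotropic states, and requires only bounds on $H$ and three of its derivatives. Among scalars, it holds for all masses precisely when the coupling is minimal or conformal.

The bound extends the classical inequalities for $H_0$ and for cosmological distances to semiclassical gravity. With an averaging time of one second, production after decoupling can raise $H_0^2$ by a fraction of at most about $10^{-47}$ per degree of freedom. For heavy fields that start in the vacuum, the effect is bounded on both sides from nucleosynthesis onward, and the bound falls as $m^{-2}$. Gravitational production of these particles therefore does not explain the Hubble tension. It would be interesting to extend the estimate (\ref{key}) to weakly interacting fields, and to other curvature couplings under a bound on $\langle\phi^2\rangle$.

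\end{document}
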